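\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\F{\mathbb{F}}
\def\uk{\underline{k}}
\def\G{\Gamma}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Hecke fields of genuine Siegel modular forms]
{Hecke fields of genuine holomorphic Siegel modular forms for $GSp_4$;
a proof by theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Wakatsuki and Yamauchi proved that the genuine Siegel cusp forms of degree
two and fixed weight $k_1\ge k_2\ge 3$ have Hecke fields of unbounded degree,
assuming a local-global compatibility conjecture and Arthur's classification for
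$GSp_4$. We give a short proof which needs neither assumption. It is uniform in
the central character, and shows that the eigenvalue of a single operator $T(p)$
already has unbounded degree. The equidistribution theorem and the dimension
estimates for lifts are replaced by the computation of one Fourier coefficient
of a theta series in six variables.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem on Hecke fields of Kim,
Wakatsuki and Yamauchi \cite[Theorem 1.1]{KWY2}, whose notation we follow.

For elliptic cusp forms of fixed weight, Serre \cite{Serre} showed that the
degrees of the Hecke fields are unbounded as the level grows. If the degree is
bounded, the eigenvalue of $T_p$ lies in a finite set, because it is an algebraic
integer with bounded conjugates. This is incompatible with the equidistribution
of the eigenvalues. Shin and Templier \cite{ST} extended the argument to groups
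of higher rank, and it was applied to holomorphic Siegel cusp forms in \cite{KWY1}.

Write $HE_{\uk}(\G(N),\chi)$ for a basis of Hecke eigenforms outside $N$ in the
space $S_{\uk}(\G(N),\chi)$ of Siegel cusp forms of degree two, weight
$\uk=(k_1,k_2)$, level $\G(N)$ and central character $\chi$. As in \cite{KWY1},
we always assume
\begin{equation}\label{parity}
\chi(-1)=(-1)^{k_1+k_2},
\end{equation}
since otherwise the space is zero. The Hecke field $\Q_F$ of an eigenform $F$
contains the eigenvalue $\lambda_F(p)$ of $T(p)$ for each prime $p\nmid N$.
The form $F$ is \emph{genuine} if it belongs to none of the following five
classes: CAP forms, endoscopic lifts, base change lifts, Asai lifts, and
symmetric cube lifts.

\begin{thm}\label{main}
Let $k_1\ge k_2\ge 3$ and let $p$ be a prime. Then
$$\limsup_{N\to\infty}\ \sup\{[\Q_F:\Q]\ |\ F\in HE_{\uk}(\G(N),\chi)
\text{ is genuine}\}=\infty,$$
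where $N$ runs over the integers prime to $11!\,p$ in which every prime factor
has exponent at least $4$.
\end{thm}

This is \cite[Theorem 1.1]{KWY2} with its two hypotheses removed, namely
\cite[Conjecture 1]{Jorza} and Arthur's classification for $GSp_4$. The
character $\chi$ may be chosen arbitrarily for each $N$. It may also be a fixed
character of conductor prime to $11!\,p$, with $N$ running over multiples of the
conductor. Both readings follow from a more precise statement.

\begin{thm}\label{precise}
Let $k_1\ge k_2\ge 3$ and let $p$ be a prime. Let $M$ be an odd positive integer
which is prime to $p$ and has a prime factor $q\equiv 19\pmod{24}$. For each
$A\ge1$ there is an integer $n_0$ with the following property. If $n\ge n_0$,
$N=M^{2n}$, and $\chi$ is any character modulo $N$ satisfying \eqref{parity},
then $HE_{\uk}(\G(N),\chi)$ contains a genuine form $F$ with
$[\Q(\lambda_F(p)):\Q]>A$.
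\end{thm}

The proof in \cite{KWY2} shows that the lifts have density zero, and then applies
the equidistribution theorem of \cite{KWY1}. To count the lifts it passes to
globally generic forms, which is where the two hypotheses enter, and it estimates
conductors and dimensions class by class. The later paper \cite{KWY3} treats
general degree, again by the trace formula and Arthur's classification. It
requires $k_1>k_2>3$ in degree two, and its notion of a genuine form does not
exclude symmetric cube lifts.

We construct the required form directly. First, a single Hecke operator kills
every eigenform whose eigenvalue at $p$ has small degree, as well as every lift
which is not endoscopic (Proposition \ref{kill}). Second, there is a character
of a congruence subgroup at $q$ which forces cuspidality and does not occur in
endoscopic lifts (Lemma \ref{cusp} and Proposition \ref{endo}). Third, we write
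down a theta series in six variables which lies in the image of the Hecke
operator and transforms by such a character. It is non-zero because one of its
Fourier coefficients consists of two equal non-zero terms. Harmonic theta series
in six variables are available precisely in the weights $k_1\ge k_2\ge3$.

Besides the basic theory of Hecke operators and theta series, we quote the
following published results, which are stated in Section \ref{genuine}: the
Satake parameters of CAP forms, Weissauer's theorem on Galois representations
(at unramified primes only), and the theorems of Kudla--Rallis and Shahidi which
show that endoscopic lifts come from quaternary quadratic spaces. These are deep
results, but CAP forms, Galois representations and the theta description of
endoscopic lifts are background to \cite{KWY1,KWY2} as well. We use no theorem
proved in \cite{KWY1,KWY2,KWY3}. Our method proves existence only, and we do not
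treat the quantitative Theorems 1.2 and 1.3 of \cite{KWY2} or the other topics
of that paper.

The finiteness argument is Serre's. Making a theta series non-zero by shrinking
the support of a Schwartz function is a familiar device; see Howe and
Piatetski-Shapiro \cite{HPS}. The calculations with characters of congruence
subgroups are elementary cases of the principle that such characters correspond
through the moment map; see Loke, Ma and Savin \cite{LMS}. Lemma \ref{faithful}
is a weak form of Rallis's description of the unramified theta correspondence
\cite{Ra}. We prove directly what we need of each.

\section{Genuine forms}\label{genuine}

We fix $\uk,p,M,q$ and $A$ as in Theorem \ref{precise}. For $n\ge1$ put
$$R=M^n,\qquad N=R^2,\qquad w=k_1+k_2-3.$$
The letter $r$ always denotes a prime. Let $\psi=\prod\psi_v$ be the character
of $\A/\Q$ with $\psi_\infty(t)=e^{2\pi it}$.

\subsection{Siegel modular forms and Hecke operators}
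Let $G=Sp_4$ and $K_r=G(\Z_r)$, and let $K_r(D)$ be the kernel of reduction
modulo $D\Z_r$ on $K_r$. For $a\in GL_2$ and symmetric matrices $b,c$, put
$$m(a)=\begin{pmatrix}a&0\\0&{}^ta^{-1}\end{pmatrix},\qquad
n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
\bar n(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix}.$$
Weight $\uk$ refers to the representation ${\rm Sym}^{k_1-k_2}\otimes\det^{k_2}$
of $GL_2$. We regard modular forms as vector-valued functions on
$G(\Q)\backslash G(\A)$, on which $G(\A_f)$ acts by right translation. Then
$S_{\uk}(\G(N))$ consists of the cusp forms fixed by $\prod_rK_r(N)$. Its
subspace $S_{\uk}(\G(N),\chi)$ is defined by $m(a)F=\chi(a)F$ for all scalars
$a\in\widehat\Z^\times$.

Let $F\in HE_{\uk}(\G(N),\chi)$, and let $\pi_F$ be an associated unitary
cuspidal representation of $GSp_4(\A)$. For $r\nmid N$, write the spinor Euler
factor of $F$ as $\prod_{i=1}^4(1-\alpha_ir^{-s})^{-1}$, so that
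$\lambda_F(r)=\sum\alpha_i$. We call $\alpha_{F,r}=(\alpha_1,\dots,\alpha_4)$
the parameters of $F$ at $r$. In a suitable order they are proportional to
$(1,y_1,y_2,y_1y_2)$, where $(y_1,y_2)$ are the Satake parameters of $F$ for
$G(\Q_r)$.

Let $f$ be a symmetric Laurent polynomial in $X_1,\dots,X_4$, homogeneous of
degree zero. Then $f(1,Y_1,Y_2,Y_1Y_2)$ is invariant under the Weyl group of $G$.
Hence it is the Satake transform of an element $h_{f,r}$ of the spherical Hecke
algebra $\cH_r$ of $G(\Q_r)$, and
\begin{equation}\label{satake}
h_{f,r}F=f(\alpha_{F,r})F.
\end{equation}
We call $f$ \emph{non-trivial} if $f(1,Y_1,Y_2,Y_1Y_2)\ne0$, that is, if
$h_{f,r}\neq0$. A product of non-trivial polynomials is non-trivial.

\subsection{Parameters of the lifts}
The five classes are defined by weak equivalence \cite[Section 2]{KWY2}, so they
impose conditions on $\alpha_{F,r}$ for almost all $r$. We need only the
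following.

\begin{itemize}
\item[(E)] If $F$ is endoscopic, there are unitary cuspidal representations
$\pi_1,\pi_2$ of $GL_2(\A)$, both having the central character of $\pi_F$, such
that $L^S(s,\pi_F,{\rm Spin})=L^S(s,\pi_1)L^S(s,\pi_2)$ for a finite set $S$ of
places. Taking exterior squares gives
$L^S(s,\pi_F,{\rm St})=\zeta^S(s)L^S(s,\pi_1\times\pi_2^\vee)$.

\item[(C)] If $F$ is CAP, then for almost all $r$ two of its parameters have
ratio $r$. Indeed, by the classification of Piatetski-Shapiro \cite{PS} and
Soudry \cite{So}, for each of the three parabolic subgroups the parameters
include a pair $\beta r^{1/2},\beta r^{-1/2}$.

\item[(S)] If $F$ is a symmetric cube lift, then for almost all $r$ its
parameters form a geometric progression
$\beta^3,\beta^2\gamma,\beta\gamma^2,\gamma^3$.

\item[(Q)] If $F$ is a base change lift or an Asai lift, there is a quadratic
field $E$ such that two of the parameters have ratio $-1$ for almost all $r$
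inert in $E$.
\end{itemize}

To see (Q), recall from \cite[Sections 2.6 and 2.7]{KWY2} that the lifts in
question are automorphic inductions from $GL_2/E$, products
$\pi_1\boxtimes\pi_2$ with one factor dihedral with respect to $E$, and Asai
transfers from $GL_2/E$. At an unramified inert prime the parameters have the
shape $\{\pm\beta,\pm\gamma\}$ in the first two cases, and
$\{\beta,\gamma,\pm\sqrt{\beta\gamma}\}$ in the third.

\subsection{Galois representations and a Hecke operator}
Fix an isomorphism $\overline\Q_q\simeq\C$, and write $G_E$ for the absolute
Galois group of a number field $E$. The next theorem lets us pass from almost
all primes to a given prime.

\begin{thm}[{\cite[Theorem I]{We}}]\label{galois}
For $F\in HE_{\uk}(\G(N),\chi)$ there is a continuous representation
$\rho:G_\Q\to GL_4(\overline\Q_q)$ such that, for every $r\nmid qN$, $\rho$ is
unramified at $r$ and $\rho({\rm Frob}_r)$ has eigenvalues $\alpha_{F,r}$. If $F$
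is not CAP, these eigenvalues and all their conjugates have absolute value
$r^{w/2}$.
\end{thm}

We also recall that $\lambda_F(r)$ is an algebraic integer
\cite[Lemma 2.1]{Ta}.

There are finitely many quadratic fields ramified only at primes dividing $M$.
Fix a finite set $\Sigma$ of primes not dividing $M$ which contains $p$, and which
contains an inert prime for each of these fields.

\begin{prop}\label{kill}
There is a non-trivial $f$, independent of $n$ and $\chi$, with the following
property. If $F\in HE_{\uk}(\G(N),\chi)$ satisfies $f(\alpha_{F,r})\ne0$ for all
$r\in\Sigma$, then $F$ is genuine or endoscopic, and $[\Q(\lambda_F(p)):\Q]>A$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the set of algebraic integers of degree at most $A$ whose
conjugates all have absolute value at most $4p^{w/2}$. It is finite, since their
minimal polynomials have bounded coefficients. Put
$$\kappa_c=\prod_{i\ne j}\Big(\frac{X_i}{X_j}-c\Big),\qquad
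\delta=\prod_{i,j,l\ \text{distinct}}\Big(\frac{X_iX_j}{X_l^2}-1\Big),\qquad
\tau=\sum_{i,j}\frac{X_i}{X_j},$$
$$f=\kappa_p\,\kappa_{-1}\,\delta\prod_{\lambda\in\Lambda}(p^w\tau-|\lambda|^2).$$
Substituting $(1,Y_1,Y_2,Y_1Y_2)$ shows that every factor is non-trivial.

Let $F$ be as in the statement. Its representation $\rho$ is unramified outside
$M$, because $q\mid M$. Evaluating $\kappa_c$ and $\delta$ at the eigenvalues of
$\rho(g)$ gives continuous functions of $g\in G_\Q$ and of $c$.

If $F$ is a symmetric cube lift, then $\delta(\rho(g))=0$ for all $g$, by (S) and
the Chebotarev density theorem. If $F$ is CAP, then (C) gives in the same way
$\kappa_{\varepsilon(g)}(\rho(g))=0$ for all $g$, where $\varepsilon$ is the
$q$-adic cyclotomic character. In both cases $g={\rm Frob}_p$ yields
$f(\alpha_{F,p})=0$, a contradiction.

In case (Q), the function $\kappa_{-1}\circ\rho$ vanishes on the coset
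$C=G_\Q\smallsetminus G_E$. If $E$ is ramified only at primes dividing $M$, then
$C$ contains ${\rm Frob}_r$ for some $r\in\Sigma$. Otherwise $C$ contains an
inertia element at a prime not dividing $M$. This element lies in $\ker\rho$, so
$\rho(C)=\rho(G_\Q)$ contains $\rho({\rm Frob}_p)$. Either way we have a
contradiction. Thus $F$ is genuine or endoscopic.

Since $F$ is not CAP, Theorem \ref{galois} shows that the conjugates of
$\lambda_F(p)$ are bounded by $4p^{w/2}$, and that
$p^w\tau(\alpha_{F,p})=\sum_{i,j}\alpha_i\overline{\alpha_j}=|\lambda_F(p)|^2$.
As $f(\alpha_{F,p})\neq0$, we get $\lambda_F(p)\notin\Lambda$. Hence its degree
exceeds $A$.
\end{proof}

\subsection{Elliptic types}
Let $r\mid M$ and $\xi\in\mathfrak{sp}_4(\Z_r)$. The formula
$$\psi_\xi(k)=\psi_r\Big(\frac{\tr(\xi(k-1))}{2R^2}\Big)$$
defines a character of $K_r(R)$ which is trivial on $K_r(N)$. A vector in a
representation of $G(\Q_r)$ has \emph{type $\xi$} if $K_r(R)$ acts on it by
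$\psi_\xi$. The group $K_r(R)$ is generated by the elements $n(b)$, $m(1+a)$,
$\bar n(c)$ with $a,b,c\in RM_2(\Z_r)$ and $b,c$ symmetric. If
$\xi=\left(\begin{smallmatrix}B&-T'\\T&-{}^tB\end{smallmatrix}\right)$, the
values of $\psi_\xi$ on these elements are, respectively,
\begin{equation}\label{values}
\psi_r\Big(\frac{\tr(Tb)}{2R^2}\Big),\qquad
\psi_r\Big(\frac{\tr(Ba)}{R^2}\Big),\qquad
\psi_r\Big(-\frac{\tr(T'c)}{2R^2}\Big).
\end{equation}

We call $\xi\in\mathfrak{sp}_4(\Z_q)$ \emph{elliptic} if, modulo $q$, its
characteristic polynomial is irreducible and its determinant is a non-square.
If $\xi$ is elliptic, so is $-\xi$.

\begin{lem}\label{cusp}
An automorphic form $\varphi$ on $G(\A)$ which has an elliptic type $\xi$ at $q$
is cuspidal.
\end{lem}

\begin{proof}
Let $Q$ be a standard maximal parabolic subgroup with unipotent radical $U$, and
suppose that the constant term $\varphi_U(g)$ is non-zero for some $g$. Write
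$g_q\in Q(\Q_q)k$ with $k\in K_q$. For $X\in{\rm Lie}(U)(\Z_q)$, the left
$U(\A)$-invariance of $\varphi_U$ gives
$$\varphi_U(g)=\varphi_U\big(gk^{-1}\exp(RX)k\big)
=\psi_q\Big(\frac{\tr(k\xi k^{-1}X)}{2R}\Big)\varphi_U(g).$$
So the reduction of $k\xi k^{-1}$ modulo $q$ is orthogonal to ${\rm Lie}(U)$
under the trace form, and therefore lies in ${\rm Lie}(Q)(\F_q)$. It then
preserves a line or a plane in $\F_q^4$, which contradicts the irreducibility of
its characteristic polynomial.
\end{proof}

\subsection{Endoscopic lifts}
Let $W$ be a non-degenerate quadratic space of even dimension over $\Q_r$. For
pairs $x,y\in W^2$, let $(x,y)$ be the $2\times2$ matrix of inner products
$(x_i,y_j)$. For $\phi$ in the Schwartz space $\cS(W^2)$, put
$\widehat\phi(y)=\int\phi(x)\psi_r(-\tr(y,x))\,dx$. The Weil representation
$\omega$ of $G(\Q_r)$ on $\cS(W^2)$ satisfies
\begin{equation}\label{weil}
\begin{split}
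\omega(n(b))\phi(x)&=\psi_r\big(\tfrac12\tr((x,x)b)\big)\,\phi(x),\\
\omega(m(a))\phi(x)&=\chi_W(\det a)\,|\det a|^{\frac12\dim W}\phi(xa),\\
(\omega(\bar n(c))\phi)^{\wedge}(y)
&=\psi_r\big(-\tfrac12\tr((y,y)c)\big)\,\widehat\phi(y).
\end{split}
\end{equation}
Here $\chi_W$ is the quadratic character attached to the discriminant of $W$.
It is trivial on $1+r\Z_r$ when $r$ is odd. For $x,y\in W^2$, put
$$\xi(x,y)=\begin{pmatrix}(y,x)&-(y,y)\\(x,x)&-(x,y)\end{pmatrix}
\in\mathfrak{sp}_4(\Q_r).$$
Its determinant is the Gram determinant of $x_1,x_2,y_1,y_2$.

\begin{lem}\label{four}
If $W$ is a four-dimensional quadratic space over $\Q_q$ with square
discriminant, then $\cS(W^2)$ has no non-zero vector of elliptic type.
\end{lem}

\begin{proof}
Let $\phi\ne0$ have type
$\xi=\left(\begin{smallmatrix}B&-T'\\T&-{}^tB\end{smallmatrix}\right)$. All
congruences below are modulo $RM_2(\Z_q)$. By \eqref{values} and \eqref{weil},
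we have $(Rx,Rx)\equiv T$ whenever $\phi(x)\ne0$, and $(Ry,Ry)\equiv T'$
whenever $\widehat\phi(y)\ne0$. Fix such a $y$. For $a\in RM_2(\Z_q)$, the
substitution $x\mapsto x(1+a)$ gives
$$\widehat\phi(y)=\int\phi(x)\,\psi_q(-\tr(y,x))\,
\psi_q\Big(\tr\big((R^{-2}B-(y,x))a\big)\Big)\,dx.$$
Averaging over $a$, we find an $x$ with $\phi(x)\ne0$ and $(Ry,Rx)\equiv B$.
Hence $\xi$ and $\xi(Rx,Ry)$ agree modulo $q$. The determinant of the latter is
the Gram determinant of four vectors in $W$, so it is a square. Thus $\xi$ is
not elliptic.
\end{proof}

\begin{thm}[{\cite[Theorem 7.2.5]{KR}; see also \cite{KRS}}]\label{pole}
Let $\pi$ be an irreducible cuspidal representation of $G(\A)$. If
$L^S(s,\pi,{\rm St})$ has a pole at $s=1$, then $\pi$ has a non-zero global theta
lift to $O(W)$ for some four-dimensional quadratic space $W$ over $\Q$ with
square discriminant.
\end{thm}

\begin{prop}\label{endo}
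An endoscopic $F\in HE_{\uk}(\G(N),\chi)$ is orthogonal to every
$\theta\in S_{\uk}(\G(N))$ which has an elliptic type at $q$.
\end{prop}

\begin{proof}
The coordinates of $F$ generate a finite direct sum of irreducible cuspidal
representations $\pi$ of $G(\A)$. Each has the partial standard $L$-function
given in (E). By Shahidi's theorem \cite{Sh}, $L^S(s,\pi_1\times\pi_2^\vee)$ has
no zero at $s=1$, so $L^S(s,\pi,{\rm St})$ has a pole there. The non-zero theta
integral of Theorem \ref{pole} exhibits $\pi_q$ or its contragredient as a
quotient of $\cS(W_q^2)$. Since $K_q(R)$ is compact, Lemma \ref{four} shows that
$\pi_q$ has no non-zero vector of elliptic type. The orthogonal projection onto
$\pi$ preserves types, so it kills the coordinates of $\theta$.
\end{proof}

\section{Theta series in six variables}

\subsection{A lattice and its theta series}
Let $L=\bigoplus_{i=1}^6\Z e_i$, with
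$$(e_i,e_i)=2\quad(i\le5),\qquad (e_6,e_6)=\frac{q+5}{6},\qquad
(e_i,e_{i+1})=-1\quad(i\le5),$$
and $(e_i,e_j)=0$ for $|i-j|>1$. The leading minors of the Gram matrix are
$2,3,4,5,6,q$. So $L$ is an even positive definite lattice of determinant $q$,
and its dual satisfies $qL^\vee\subset L$. Put $V=L\otimes\Q$,
$V_r=L\otimes\Q_r$ and $L_r=L\otimes\Z_r$. Let $\phi_r^0$ be the characteristic
function of $L_r^2$. For $r\ne q$ the lattice $L_r$ is even unimodular, so
$\phi_r^0$ is fixed by $K_r$.

Let $z\in(V\otimes\C)^2$ be a basis of a totally isotropic plane. Let $v_*$ be a
non-zero vector in the representation
$\sigma={\rm Sym}^{k_1-k_2}\otimes\det^{k_2-3}$, which is polynomial because
$k_2\ge3$. Put
$$P(x)=\sigma((x,z))\,v_*.$$
This is a non-zero polynomial satisfying $P(xa)=\sigma({}^ta)P(x)$. In
particular, it is homogeneous of degree $k_1+k_2-6$. It is pluriharmonic because
$(z,z)=0$. By the transformation formula for theta series \cite{Weil,KV,Fr}, for
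each $\phi\in\cS(V(\A_f)^2)$ the series
$$\theta_\phi(Z)=\sum_{x\in V^2}\phi(x)P(x)\,e^{\pi i\tr((x,x)Z)}$$
is a holomorphic Siegel modular form of weight $\sigma\otimes\det^3$, that is, of
weight $\uk$, and the map $\phi\mapsto\theta_\phi$ is $G(\A_f)$-equivariant.

\subsection{Primes not dividing the level}

\begin{lem}\label{faithful}
If $r\ne q$ and $0\ne h\in\cH_r$, then $\omega(h)\phi_r^0\ne0$.
\end{lem}

\begin{proof}
An even unimodular $\Z_r$-lattice of rank six splits off two hyperbolic planes.
So there are $\epsilon_1,\epsilon_2$ which form part of a basis of $L_r$ and span
a totally isotropic plane. Let $U$ be the maximal unipotent subgroup of $G(\Q_r)$
generated by the elements $n(b)$ and
$m\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. By \eqref{weil},
the functional
$$\ell(\phi)=\int_{\Q_r}\phi(\epsilon_1,\epsilon_2+t\epsilon_1)\,dt$$
on $\cS(V_r^2)$ is $U$-invariant. For $\nu\in\Z^2$ put
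$t_\nu=m(\diag(r^{\nu_1},r^{\nu_2}))$. Again by \eqref{weil},
$\ell(\omega(t_\nu)\phi_r^0)\ne0$ if and only if $\nu_1,\nu_2\ge0$.

Put $h_\nu=\sum_{gK_r\subset Ut_\nu K_r}h(g)$. Up to non-zero factors these are
the coefficients of the Satake transform of $h$. So there is a lexicographically
largest $\mu$ with $h_\mu\neq0$. The Iwasawa decomposition gives
$$\ell\big(\omega(t_{-\mu})\omega(h)\phi_r^0\big)
=\sum_\nu h_\nu\,\ell\big(\omega(t_{\nu-\mu})\phi_r^0\big)
=h_\mu\,\ell(\phi_r^0)\ne0.\qedhere$$
\end{proof}

\subsection{Primes dividing the level}

\begin{lem}\label{type}
Let $r\mid M$ and $u,v\in L_r^2$. Then the function
$$\phi_{u,v}(x)=\phi_r^0(x-u/R)\,\psi_r\big(\tr(v,x)/R\big)$$
has type $\xi(u,v)$. In particular, it is fixed by $K_r(N)$.
\end{lem}

\begin{proof}
The support of $\phi_{u,v}$ is $u/R+L_r^2$, and on it $(x,x)\equiv(u,u)/R^2$
modulo $R^{-1}M_2(\Z_r)$. The support of $\widehat\phi_{u,v}$ is
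$v/R+(L_r^\vee)^2$. On it $(y,y)\equiv(v,v)/R^2$ to the same modulus, since
$RL_r^\vee\subset L_r$. For $a\in RM_2(\Z_r)$, the map $x\mapsto x(1+a)$
preserves $u/R+L_r^2$, and
$$\phi_{u,v}(x(1+a))=\psi_r\big(\tr((v,u)a)/R^2\big)\,\phi_{u,v}(x).$$
Now compare \eqref{weil} with \eqref{values}.
\end{proof}

Let $u_0\in L^2$ be the pair $e_1,\,e_3$, and let $v_0\in L^2$ be the pair
$e_5,\ e_1+2e_2+2e_3+2e_4$. Then
\begin{equation}\label{gram}
(u_0,u_0)=\begin{pmatrix}2&0\\0&2\end{pmatrix},\qquad (u_0,v_0)=0,\qquad
(v_0,v_0)=\begin{pmatrix}2&-2\\-2&6\end{pmatrix}.
\end{equation}

\begin{lem}\label{choice}
Let $r\mid M$, $u\in u_0+rL_r^2$ and $c\in\Z_r$. There is $v\in L_r^2$ such that
$\tr(v,u)=c$ and, if $r=q$, such that $\xi(u,v)$ is elliptic.
\end{lem}

\begin{proof}
Since $r$ is odd, $(u,u)\in GL_2(\Z_r)$. Take $v=v_0+ub$ with $b=s(u,u)^{-1}$ and
$s\in\Z_r$. Then $\tr(v,u)=\tr(v_0,u)+2s$, which equals $c$ for a suitable $s$.
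Moreover $\xi(u,v)=n(b)\,\xi(u,v_0)\,n(b)^{-1}$. So modulo $r$ the characteristic
polynomial of $\xi(u,v)$ is that of $\xi(u_0,v_0)$, which by \eqref{gram} is
$$t^4+16t^2+32.$$
As $q\equiv3\pmod 8$, the numbers $32$ and $128$ are non-squares in $\F_q$. The
polynomial $t^2+16t+32$ has discriminant $128$, so its roots generate $\F_{q^2}$.
They have norm $32$, so they are non-squares in $\F_{q^2}$. Therefore the quartic
is irreducible over $\F_q$, and its constant term is a non-square.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{precise}]
We first make the choices which do not depend on $n$ and $\chi$. Let $f$ be as in
Proposition \ref{kill}. For $r\nmid M$, put $\phi_r=\omega(h_{f,r})\phi_r^0$ if
$r\in\Sigma$, and $\phi_r=\phi_r^0$ otherwise. These functions are non-zero by
Lemma \ref{faithful}. They are fixed by $K_r$, and hence are invariant under
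multiplication of the variable by $\Z_r^\times$. Choose $u\in V^2$ such that
$$\phi_r(u)\ne0\quad(r\nmid M),\qquad u\in u_0+rL_r^2\quad(r\mid M),\qquad
P(u)\ne0.$$
This is possible: by the Chinese remainder theorem the first two conditions hold
on a coset of a lattice in $V^2$, and such a coset is Zariski dense. The set
$$\mathcal Y=\{y\in V^2\ |\ (y,y)=(u,u),\ \ \phi_r(y)\ne0\ \ (r\nmid M),\ \
y\in L_r^2\ \ (r\mid M)\}$$
contains $\pm u$. It lies in a lattice, and $V$ is positive definite, so it is
finite. Choose $n_0\ge1$ so that distinct elements of $\mathcal Y$ are
incongruent modulo $q^{n_0}L_q^2$.

Now let $n\ge n_0$, and let $\chi$ be a character modulo $N=R^2$ satisfying
\eqref{parity}. The map $t\mapsto\chi(1+Rt)$ is a character of $\Z/R\Z$, so there
is $c\in\Z$ with
\begin{equation}\label{match}
\chi(1+Rt)=\prod_{r\mid M}\psi_r(ct/R)\qquad(t\in\Z).
\end{equation}
For $r\mid M$, take $v_r$ as in Lemma \ref{choice} for this $u$ and $c$, and put
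$\phi_r=\phi_{u,v_r}$. Let $\phi=\bigotimes_r\phi_r$. By Lemma \ref{type},
$\theta_\phi$ has level $\G(N)$ and has an elliptic type at $q$. By Lemma
\ref{cusp} it belongs to $S_{\uk}(\G(N))$. Its orthogonal projection to
$S_{\uk}(\G(N),\chi)$ is a positive multiple of $\theta_{\phi^\chi}$, where
$$\phi^\chi(x)=\sum_{a\in(\Z/N\Z)^\times}\overline{\chi(a)}\,\phi(ax)$$
and each $a$ is lifted to $\widehat\Z^\times$.

We claim that $\theta_{\phi^\chi}\ne0$. Its Fourier coefficient of index
$(u,u)/R^2$ is
\begin{equation}\label{coeff}
\sum_{y\in V^2,\ (y,y)=(u,u)}\phi^\chi(y/R)\,P(y/R).
\end{equation}
Suppose that $(y,y)=(u,u)$ and $\phi(ay/R)\ne0$. Then $y\in\mathcal Y$, and
$ay\equiv u$ modulo $RL_r^2$ for all $r\mid M$. Comparing Gram matrices gives
$a^2\equiv1$, hence $a\equiv\pm1$, modulo $q^n$. By the choice of $n_0$ it
follows that $y=\pm u$. These two terms of \eqref{coeff} are equal by
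\eqref{parity}. For $y=u$, the congruence says that $a\equiv1+Rt\pmod N$ for some
$t\in\Z/R\Z$, and then $\phi(au/R)=\chi(a)\phi(u/R)$ by \eqref{match}. Thus
\eqref{coeff} equals
$$2R\,\phi(u/R)\,P(u/R)\ne0,$$
which proves the claim.

Consequently there is $F\in HE_{\uk}(\G(N),\chi)$ with
$\langle\theta_\phi,F\rangle\ne0$. It is not endoscopic, by Proposition
\ref{endo}. For $r\in\Sigma$ we have $\theta_\phi=h_{f,r}\theta_{\phi'}$, where
$\phi'$ is obtained from $\phi$ by replacing $\phi_r$ with $\phi_r^0$. As before,
$\theta_{\phi'}\in S_{\uk}(\G(N))$. The operator $h_{f,r}$ is normal on this
space, since $\cH_r$ is commutative and closed under adjoints. Its image is
therefore orthogonal to its kernel, and so $h_{f,r}F\ne0$. By \eqref{satake},
$f(\alpha_{F,r})\ne0$ for all $r\in\Sigma$. Proposition \ref{kill} now shows that
$F$ is genuine and that $[\Q(\lambda_F(p)):\Q]>A$.
\end{proof}

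\begin{proof}[Proof of Theorem \ref{main}]
Choose $q\in\{19,43\}$ different from $p$. Take $M=q$ or, if $\chi$ is fixed, take
$M$ to be $q$ times its conductor. The levels $N=M^{2n}$ with $n\ge2$ satisfy the
conditions of the theorem. Since $\lambda_F(p)\in\Q_F$, Theorem \ref{precise}
shows that the supremum tends to infinity along these levels.
\end{proof}

\end{document}
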